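\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bff}{\mathbf f}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\newcommand{\bY}{\mathbf Y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}

\title{Uniqueness in acoustic and elastic inverse source problems\\ with data on an arbitrary surface.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all surfaces on which the displacement at many wave numbers fails to determine a compactly supported source in the Lam\'e system in $\R^3$. They are the pieces of planes and of a countable family of circular cones. Every other connected surface, however small and wherever placed, gives uniqueness. This settles the elastic counterpart of the Agranovsky--Quinto conjecture. For the Helmholtz equation we reduce that conjecture to a condition at infinity, prove it for several classes of hypersurfaces in all dimensions, and replace compact support by exponential decay in the planar theorem. The proofs rest on orthogonality relations for the quotient of the wave field by the polynomial that defines the surface.
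\end{abstract}

\section{Introduction}

A source is determined by the field it radiates onto a surrounding closed surface, provided the wave number runs over an interval. Entekhabi and Isakov \cite{EI} quantified this for the Helmholtz equation and the Lam\'e system, using only pressure or displacement as data, and asked what remains true when the data are given on a part of the surface. This is the usual situation in practice: the sensors cover a small patch, and the source may lie on both sides of it. The first question is then uniqueness. Unique continuation does not answer it, because only half of the Cauchy data is known. We answer it completely for elastic waves and in part for acoustic waves.

Throughout, $I\subset(0,\infty)$ is an open interval. Sources and polynomials are real unless stated otherwise. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$ and $\langle x\rangle=1+|x|$, and the dot product is bilinear also on $\C^n$. The homogeneous part of degree $j$ of a polynomial $P$ is $P_j$, and $L_l$ is the Legendre polynomial of degree $l$.

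Let $n\ge2$ and let $u(x,k)$ be the outgoing solution of
\begin{equation}\label{H}
(\Delta+k^2)u=-f\ \text{ in }\R^n,\qquad e^{\alpha|x|}f\in L^1(\R^n)\ \text{ for some }\alpha>0 .
\end{equation}
It is the convolution of $f$ with a radial kernel, and $\im u$ is a positive multiple of
\begin{equation}\label{w}
w(x,k)=\int J(k(x-y))f(y)\,dy=\int_{S^{n-1}}e^{ikx\cdot\theta}\hat f(k\theta)\,d\theta,
\qquad J(z)=\int_{S^{n-1}}e^{iz\cdot\theta}d\theta .
\end{equation}
The function $w$ is holomorphic in $\C^n\times\{|\im k|<\alpha\}$. It is even in $k$, and the coefficient of $k^{2m}$ in its Taylor series is a nonzero multiple of the polynomial
\begin{equation}\label{Q}
Q^m(x)=\int|x-y|^{2m}f(y)\,dy .
\end{equation}
Let $Z(f)$ be the set of common real zeros of all $Q^m$. Then $x\in Z(f)$ if and only if $w(x,k)=0$ for $k\in I$, and this means that $f$ has integral zero over almost every sphere centred at $x$. So, wherever the convolution defining $u$ converges, $Z(f)$ consists of the points at which $u(x,k)=0$ for all $k\in I$.

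For $f\ne0$ let $P_f$ be the greatest common divisor of the $Q^m$. Then $Z(f)$ is the union of $\{P_f=0\}$ and an algebraic set of dimension at most $n-2$. The conjecture of Agranovsky and Quinto \cite{AQ} says that, for compactly supported $f$, the polynomial $P_f$ becomes homogeneous after a translation. In other words, a hypersurface that receives no signal is a cone.

\begin{theorem}\label{thm1}
Let $f\neq0$ be as in \eqref{H}, and let $P$ be a divisor of $P_f$ of degree $d\ge1$. If $P(x_0+x)$ has no terms of degree $d-1$, then it is homogeneous and divides a nonzero homogeneous harmonic polynomial. Such a point $x_0$ exists in each of the following cases:
\begin{enumerate}
\item[(a)] $n=2$;
\item[(b)] $d\le2$;
\item[(c)] $\{P=0\}$ has a centre of symmetry;
\item[(d)] $n\ge3$ and $\{P=0\}$ is invariant under the rotations about a line. Then $x_0$ can be taken on this line.
\end{enumerate}
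\end{theorem}

The condition on $x_0$ is also necessary, so the conjecture is reduced to a statement about the two leading homogeneous parts of $P_f$. By (a), for an exponentially decaying source in the plane, $Z(f)$ lies in the union of a finite set and a system of equally spaced concurrent lines.

Our main result concerns elastic waves. Let $\bff\in L^2(\R^3;\R^3)$ have compact support, and let $\bu(x,k)$ be the outgoing solution of
\begin{equation}\label{E}
(\mu\Delta+(\lambda+\mu)\nabla\dv+\rho k^2)\bu=-\bff\ \text{ in }\R^3,
\end{equation}
where $\mu$, $\lambda+\mu$ and $\rho$ are positive constants. Put $Z(\bff)=\{x:\bu(x,k)=0\text{ for all }k\in I\}$ and
\[
\mathcal K_t=\{x:\ x_3=t|x|\},\qquad \bT_l(x)=|x|^{l-1}L_l'(x_3/|x|)\,e_3\times x .
\]
A \emph{Legendre cone} is the image under a rigid motion of some $\mathcal K_t$ with $L_l'(t)=0$, $l\ge2$. Planes are the case $l=2$. The case $l=3$ gives the halves of the cone $x_1^2+x_2^2=4x_3^2$.

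\begin{theorem}\label{thm2}
Let $\bff\ne0$. Then $Z(\bff)=S\cup E$, where $E$ lies in an algebraic set of dimension at most one, and in suitable Cartesian coordinates one of the following holds:
\begin{enumerate}
\item[(i)] $S$ is empty;
\item[(ii)] $S=\{x_3=0\}$, $f_3=0$, $\dv\bff=0$, and $\bff$ is odd in $x_3$;
\item[(iii)] $\bff=\sum_{l}a_l(|x|)\bT_l(x)$, and $S$ is the nonempty union of the cones $\mathcal K_t$ over the common zeros $t$ of those $L_l'$ for which $a_l\ne0$.
\end{enumerate}
Conversely, the sources in (ii) and (iii) give $\bu=0$ on $S$ for all $k$.

In particular, the values of $\bu$ on $\Gamma\times I$, where $\Gamma$ is a connected $C^1$ surface, determine every compactly supported source if and only if $\Gamma$ is not contained in a Legendre cone.
\end{theorem}

Nothing is assumed about the size of $\Gamma$ or its position relative to the source. For an exceptional $\Gamma$ the theorem lists all invisible sources.

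In \cite{EI} it was suggested that partial data should give nearly H\"older stability. In the generality of Theorem \ref{thm2} there is no rate at all, even if every wave number is used. Let
\[
\Gamma_t=\{x\in\mathcal K_t:\ 2<|x|<3\},\qquad \varepsilon_t(\bff)^2=\int_0^\infty\|\bu(\cdot,k)\|^2_{L^2(\Gamma_t)}dk .
\]

\begin{theorem}\label{thm3}
Let $s\ge0$, and let $\omega\ge0$ be a continuous function on $[0,\infty)$ with $\omega(0)=0$. For a dense set of $t\in(-1,1)$ the data on $\Gamma_t$ determine the source, but there is no $C$ such that $\|\bff\|_{L^2}\le C\omega(\varepsilon_t(\bff))$ for all smooth $\bff$ supported in the unit ball with $\|\bff\|_{H^s}\le1$.
\end{theorem}

For data on a closed surface around the source, uniqueness was proved in \cite{EV}, and increasing stability in \cite{BLT}, \cite{CIL} for acoustic waves and in \cite{BLZ}, \cite{EI} for elastic waves. By analyticity, uniqueness persists on a piece of such a surface if the whole surface is analytic.

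Arbitrary surfaces have been studied in the acoustic case, as injectivity sets of the spherical mean transform. Agranovsky and Quinto \cite{AQ} proved their conjecture in the plane by analytic microlocal analysis, which uses compact support in an essential way. The extensions to rapidly decaying functions and to higher dimensions are discussed as open problems in \cite{AK}, \cite{KK}. The cones that fail to give uniqueness are described in \cite{AVZ}. In higher dimensions there are results for finitely supported distributions \cite{AQ2}, for pieces of a strictly convex surface around the source \cite{FPR}, and for ruled surfaces in $\R^3$ \cite{A}, as well as geometric restrictions from finite speed of propagation \cite{AK}. We know of no earlier classification for the Lam\'e system. We stress that we do not prove the full acoustic conjecture for $n\ge3$. Theorem \ref{thm2} does not depend on it.

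Some ingredients of our proofs are known. The polynomials \eqref{Q} go back to Lin and Pinkus, see \cite{AQ}. The sign change in Lemma \ref{lem_harm} is due to Brelot and Choquet \cite{BC}, inequality \eqref{malg} is Malgrange's, and the exclusion of bounded nodal surfaces in Lemma \ref{lem_div} is a familiar argument, see \cite{KK}. The new step is to study $v=w/P$. Its Fourier transform is supported in the ball $|\xi|\le k$, so it is orthogonal to every wave of higher wave number. It also decays faster than $w$ by the full factor $|x|^{-d}$, which allows us to let the two wave numbers coincide. In the limit the integral of a square vanishes. For elastic waves this shows that the displacement is tangent to \emph{all} level surfaces of $P$, and that forces rotational symmetry when $d\ge2$.

Section \ref{se_ac} contains the properties of $v$ and the proof of Theorem \ref{thm1}. In Section \ref{se_el} we eliminate the pressure wave in Lemma \ref{lem_div}, prove tangency in Lemma \ref{lem_tang}, derive rotational symmetry in Lemma \ref{lem_tors}, and then prove Theorems \ref{thm2} and \ref{thm3}.

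\section{Uniqueness for acoustic waves}\label{se_ac}

We use three standard facts of real algebraic geometry \cite{BCR}. Polynomials without a common factor have a common zero set of dimension at most $n-2$. Such a set does not disconnect a connected open set. A semialgebraic set has finitely many components.

By the first two facts, a square-free polynomial $P$ that changes sign on a connected open set has a regular zero there, that is, a zero with $\nabla P\neq0$. If $P$ never changes sign, it has no regular zero, and its zero set has dimension at most $n-2$.

Let $f\ne0$. By \eqref{w} not all $Q^m$ vanish. Since $\Delta Q^m=2m(2m+n-2)Q^{m-1}$, the first nonzero $Q^m$ is harmonic. Hence the next lemma applies to every nonconstant divisor of $P_f$.

\begin{lemma}\label{lem_harm}
Let $h=PV$ be a harmonic polynomial of degree $m$, and let $\deg P=d\ge1$. Then $P_d$ changes sign, and $h_m$, $P_d$ and $P$ are square-free. If $h_{m-1}=0$, then $P_{d-1}=0$.
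\end{lemma}

\begin{proof}
The polynomial $h_m=P_dV_{m-d}$ is harmonic, so on the unit sphere it is orthogonal to polynomials of lower degree. Thus $\int_{S^{n-1}}P_dV_{m-d}^2=0$, and $P_d$ changes sign. The same applies to every nonconstant factor of $h_m$, so none of them is a square. This proves the first assertions. If $h_{m-1}=0$, then $P_{d-1}V_{m-d}=-P_dV_{m-d-1}$. As $P_d$ and $V_{m-d}$ are coprime, $P_d$ divides $P_{d-1}$, which must be zero.
\end{proof}

\begin{lemma}\label{lem_quot}
Let $P$ be a divisor of $P_f$ of degree $d\ge1$. Then $v=w/P$ is holomorphic in $\C^n\times\{|\im k|<\alpha\}$. For $k>0$ the Fourier transform of $v(\cdot,k)$ is supported in $\{|\xi|\le k\}$, and
\begin{equation}\label{decay}
|w(x,k)|\le C\langle x\rangle^{-\frac{n-1}2},\qquad |v(x,k)|\le C\langle x\rangle^{-d-\frac{n-1}2},\qquad x\in\R^n,
\end{equation}
uniformly for $k$ in compact subsets of $(0,\infty)$.
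\end{lemma}

\begin{proof}
By the Taylor expansion in $k$, the function $w$ vanishes at all complex zeros of $P$. Since $P$ is square-free, $v$ is holomorphic.

If $p(\zeta)=c\zeta^d+\dots$ is a complex polynomial and $g$ is holomorphic near the disc $|\zeta|\le\delta$, then
\begin{equation}\label{malg}
|c|\,\delta^d\,|g(0)|\le\max_{|\zeta|=\delta}|p(\zeta)g(\zeta)| .
\end{equation}
For $\delta=1$ this is the maximum principle for $\zeta^d\,\overline{p(1/\bar\zeta)}\,g(\zeta)$, and the general case follows by scaling. Fix a real unit vector $e$ with $P_d(e)\ne0$. Taking $p(\zeta)=P(z+\zeta e)$ we get
\[
|v(z,k)|\le C\max_{|\zeta|=1}|w(z+\zeta e,k)|\le Ce^{k|\im z|},\qquad z\in\C^n .
\]
The Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Ho} gives the claim about the support.

To obtain \eqref{decay} we use \eqref{malg} on a disc of radius comparable to $|x|$. We vary $k$ along with the point, so that $w$ does not grow on this disc. First observe that
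\begin{equation}\label{J}
|J(z)|\le C\langle z\rangle^{-\frac{n-1}2}e^{2|\im z|},\qquad z\in\C^n .
\end{equation}
Indeed, $J$ depends only on $\tau^2=z\cdot z$, and the standard bound for Bessel functions gives $|J(z)|\le C\langle\tau\rangle^{-(n-1)/2}e^{|\im\tau|}$. Moreover, $|\im\tau|\le|\im z|$ and $|z|^2\le|\tau|^2+2|\im z|^2$.

Let $|x|\ge1$. Choose a two-dimensional subspace containing $x$ and $e$, and let $B$ be a rotation by a right angle in it. Then $|x|e=ax+bBx$ with $a^2+b^2=1$. For complex $|\zeta|\le\delta$, with $\delta$ small, put $\sigma=(1+2a\zeta+\zeta^2)^{1/2}$. Let $A$ be the complex matrix equal to $1+a\zeta+b\zeta B$ on the subspace and to $\sigma$ on its orthogonal complement. Then
\[
Ax=x+\zeta|x|e,\qquad A^TA=\sigma^2,\qquad \|A^{-1}-1\|\le C\delta .
\]
Since $J$ depends only on $z\cdot z$,
\[
w(x+\zeta|x|e,\,k/\sigma)=\int J\big(k(x-A^{-1}y)\big)f(y)\,dy .
\]
By \eqref{J} the modulus of the right side is at most
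\[
C\langle x\rangle^{-\frac{n-1}2}\int\langle y\rangle^{\frac{n-1}2}e^{C\delta|y|}|f(y)|\,dy .
\]
We fix $\delta$, independently of $x$, so small that this integral is finite and $|\im(k/\sigma)|<\alpha$. At $\zeta=0$ we get the first bound in \eqref{decay}. Now apply \eqref{malg} to $g(\zeta)=v(x+\zeta|x|e,k/\sigma)$ and $p(\zeta)=P(x+\zeta|x|e)$. The leading coefficient of $p$ is $|x|^dP_d(e)$, and the second bound follows.
\end{proof}

\begin{lemma}\label{lem_orth}
Let $0<k<k'$. Let $a_1,\dots,a_N$ have Fourier transforms supported in $\{|\xi|\le k\}$, and let $b_1,\dots,b_N$ be bounded functions with Fourier transforms supported in $\{|\xi|=k'\}$. If $\sum a_jb_j$ is integrable, then its integral is zero.
\end{lemma}

\begin{proof}
Choose $\phi$ with $\phi(0)=1$ and $\hat\phi\in C_0^\infty(\{|\xi|<1\})$. Then $a_j(x)\phi(\epsilon x)$ is a Schwartz function with Fourier transform supported in $\{|\xi|\le k+\epsilon\}$. Hence $\int\phi(\epsilon x)\sum a_jb_j\,dx=0$ for $\epsilon<k'-k$. Let $\epsilon\to0$.
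\end{proof}

The next lemma says that the surface cannot be moved by a translation or a dilation that leaves the two leading parts of $P$ unchanged.

\begin{lemma}\label{lem_rigid}
Let $P$ be a divisor of $P_f$ of degree $d\ge1$. Let $\beta\in\R$, $a\in\R^n$, and
\[
\dot P=(\beta x+a)\cdot\nabla P-\beta d\,P .
\]
If $\deg\dot P\le d-2$, then $\dot P=0$.
\end{lemma}

\begin{proof}
Fix $k>0$ with $w(\cdot,k)\not\equiv0$. For small real $s$ put $x^s=(1+s\beta)x+sa$ and
\[
w^s(x)=w\Big(x^s,\frac{k}{1+s\beta}\Big),\qquad P^s(x)=\frac{P(x^s)}{(1+s\beta)^d},\qquad v^s=\frac{w^s}{P^s}.
\]
The Fourier transform of $w^s$ is supported on the sphere $|\xi|=k$, and that of $v^s$ in the ball $|\xi|\le k$. The bounds \eqref{decay} hold for $w^s$ and $v^s$ uniformly in $s$.

Since $\deg\dot P\le d-2$, we have $|\dot P(x)v^s(x)w^{s'}(tx)|\le C\langle x\rangle^{-n-1}$ for $1\le t\le2$. By Lemma \ref{lem_orth} the integral of this product is zero for $t>1$. By dominated convergence it is zero for $t=1$ too. Therefore
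\[
\int\dot P\,(P^s-P^0)\,v^sv^0\,dx=\int\dot P\,(w^sv^0-v^sw^0)\,dx=0 .
\]
The polynomials $(P^s-P^0)/s$ have degree at most $d-1$ and converge to $\dot P$ as $s\to0$. Dividing by $s$ and using dominated convergence again, we find $\int\dot P^2(v^0)^2dx=0$. The function $v^0$ is real, analytic and not identically zero, so $\dot P=0$.
\end{proof}

We can now prove Theorem \ref{thm1}.

\begin{proof}
Translate $x_0$ to the origin and take $\beta=1$, $a=0$ in Lemma \ref{lem_rigid}. Then $\dot P=\sum_j(j-d)P_j$ has degree at most $d-2$, so it vanishes and $P=P_d$. This polynomial divides the leading part of the first nonzero $Q^m$, which is harmonic. It remains to find $x_0$ in the four cases.

(a) The first nonzero $Q^m$ is the real part of a complex polynomial in $x_1+ix_2$, of some degree $N\ge1$. A translation removes the term of degree $N-1$, and Lemma \ref{lem_harm} applies.

(b) The case $d=1$ is trivial. Let $P=x\cdot Ax+2b\cdot x+c$ with symmetric $A$. If $Aa=0$, then $a\cdot\nabla P=2a\cdot b$ is constant, so it is zero by Lemma \ref{lem_rigid}. Thus $b$ is in the range of $A$, and we solve $Ax_0=-b$.

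(c) By Lemma \ref{lem_harm}, $P$ is square-free and each of its irreducible factors changes sign. So $P$ is determined by its real zero set up to a constant factor. If $x_0$ is the centre, then $P(x_0+x)$ is even or odd.

(d) Let the line be the $x_n$ axis, and write $x=(x',x_n)$, $s=|x'|^2$. As in (c), each rotation multiplies $P$ by a real constant. The constant is $1$ because $SO(n-1)$ is compact and connected. So $P$ is a polynomial in $s$ and $x_n$.

Every polynomial is uniquely a sum of terms $H(x')q(s,x_n)$, where $H$ runs over a basis of homogeneous harmonic polynomials. Multiplication by $P$ respects this decomposition. So does the Laplacian, because
\[
\Delta(Hq)=H\,\big(4s\,\partial_s^2q+(4\deg H+2n-2)\,\partial_sq+\partial_n^2q\big).
\]
Hence $P$ divides a nonzero harmonic polynomial of the form $Hq$. Let $N\ge1$ be the degree of $q$ in $x$. By the last formula, a homogeneous $q_j$ with $\Delta(Hq_j)=0$ is determined by its coefficient of $x_n^j$. Therefore $\partial_nq_N\ne0$, and $q_{N-1}$ is a multiple of it. A translation along the axis removes $q_{N-1}$, and Lemma \ref{lem_harm} applies.
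\end{proof}

\section{Uniqueness for elastic waves}\label{se_el}

Let $c_s^2=\mu/\rho$ and $c_p^2=(\lambda+2\mu)/\rho$, so that $c_s<c_p$. With $G_\kappa(x)=e^{i\kappa|x|}/(4\pi|x|)$, the outgoing solution of \eqref{E} is the continuous function
\begin{equation}\label{rep}
\bu=\frac1\mu\,G_{k/c_s}*\bff+\frac1{\rho k^2}\,(G_{k/c_s}-G_{k/c_p})*\nabla\dv\bff .
\end{equation}
Put $\Psi_\kappa(x)=\sin(\kappa|x|)/|x|$. Since $\Delta\Psi_\kappa=-\kappa^2\Psi_\kappa$,
\begin{equation}\label{W}
\bW(\cdot,k):=4\pi\rho k^2\im\bu(\cdot,k)=\Psi_{k/c_s}*\curl\curl\bff-\Psi_{k/c_p}*\nabla\dv\bff .
\end{equation}
We first show that a silent surface excludes pressure waves.

\begin{lemma}\label{lem_div}
If $Z(\bff)$ is not contained in an algebraic set of dimension at most one, then $\dv\bff=0$.
\end{lemma}

\begin{proof}
We may assume $\bff\ne0$. Then $\bW\not\equiv0$. Indeed, the two terms in \eqref{W} have Fourier transforms on different spheres, so otherwise both would vanish for all $k$, giving $\Delta\bff=0$.

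The function $\bW$ is entire in $k$, and its Taylor coefficients are polynomials in $x$ that vanish on $Z(\bff)$. By the hypothesis their components have a common irreducible factor $P$ that changes sign. Thus $\bW=0$ on $\{P=0\}$ for all $k$.

We claim that $P$ changes sign outside every ball. If not, then after replacing $P$ by $-P$ if necessary, the set $U=\{P<0\}$ is bounded and nonempty. The fields $\bW(\cdot,k)$ are smooth, vanish on $\partial U$, and solve the homogeneous system \eqref{E}. So they belong to $H^1_0(U)$ and are orthogonal in $L^2(U)$ for different $k>0$. By continuity in $k$ they vanish in $U$, and by analyticity everywhere. This contradiction proves the claim. Hence $P$ has regular z	eros arbitrarily far from the origin.

Let $\bff$ be supported in $\{|y|\le R\}$, and let $x$ be a zero of $P$ with $|x|$ large. As functions of $k$, the two terms in \eqref{W} are the sine transforms of distributions on $t>0$ supported in
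\[
\{t:\ |c_st-|x||\le R\}\quad\text{and}\quad\{t:\ |c_pt-|x||\le R\}.
\]
These intervals are disjoint, so both terms vanish at $x$.

Consequently, for each $\kappa>0$ the function $\phi=\Psi_\kappa*\dv\bff$ has $\nabla\phi=0$ at all zeros of $P$ outside a fixed ball. The regular zeros there form finitely many connected analytic surfaces, and one of them is unbounded. On it $\phi$ is constant, and the constant is zero since $\phi$ tends to zero at infinity. Thus $\phi$ is a solution of the Helmholtz equation with zero Cauchy data, so $\phi\equiv0$. As $\kappa$ is arbitrary, $\dv\bff=0$.
\end{proof}

From now on $\bff\ne0$ and $\dv\bff=0$. By \eqref{rep}, $\bu=\mu^{-1}G_{k/c_s}*\bff$, so $Z(\bff)$ is the intersection of the sets $Z(f_j)$, $j=1,2,3$. Define $\bw$ and $\bQ^m$ componentwise by \eqref{w} and \eqref{Q}. They are divergence free. Let $P$ be the greatest common divisor of all components of all $\bQ^m$, and let $d=\deg P$. Then $Z(\bff)$ is the union of $\{P=0\}$ and an algebraic set of dimension at most one. For $d\ge1$, Lemma \ref{lem_quot} applies to each component of $\bv=\bw/P$.

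The following lemma is the main step.

\begin{lemma}\label{lem_tang}
We have $\nabla P\cdot\bw(x,k)=0$ for all $x\in\R^3$ and $k>0$.
\end{lemma}

\begin{proof}
We may assume $d\ge1$. Let $F_k=\nabla P\cdot\bv(\cdot,k)$. By \eqref{decay}, $|F_k(x)|\le C\langle x\rangle^{-2}$ locally uniformly in $k$, so $k\mapsto F_k$ is a continuous map into $L^2(\R^3)$. From $\dv(P\bv)=0$ we also have $F_k=-P\dv\bv(\cdot,k)$. For $k<k'$ we use this second expression for $F_k$ and the first for $F_{k'}$:
\[
F_kF_{k'}=-\big(\dv\bv(\cdot,k)\,\nabla P\big)\cdot\bw(\cdot,k').
\]
The factor in brackets has Fourier transform supported in $\{|\xi|\le k\}$. By Lemma \ref{lem_orth}, $\int F_kF_{k'}\,dx=0$. Letting $k'\to k$ we get $F_k=0$.
\end{proof}

To exploit this we need a property of spherical harmonics.

\begin{lemma}\label{lem_zonal}
Let $h$ be a homogeneous harmonic polynomial of degree $m\ge1$ in $\R^3$. Suppose that the components of $x\times\nabla h$ have a nonconstant homogeneous common factor $p$. Then, after a rotation, $h$ is a multiple of $|x|^mL_m(x_3/|x|)$.
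\end{lemma}

\begin{proof}
Two curves in the complex projective plane intersect, so there is a nonzero $\theta\in\C^3$ with $\theta\cdot\theta=0$ and $p(\theta)=0$. Its real and imaginary parts are orthogonal and of equal length. After a rotation and a rescaling, $\theta=(1,-i,0)$. We write polynomials in the variables $z=x_1+ix_2$, $\bar z=x_1-ix_2$ and $x_3$. Then $p(\theta)=0$ says that $p$ does not contain the monomial $z^{\deg p}$.

Give $z^a\bar z^bx_3^c$ the weight $a-b$, and let $g^+$ be the part of highest weight of a complex polynomial $g$. Clearly $(g\tilde g)^+=g^+\tilde g^+$. The harmonic polynomials of degree $m$ and weight $l\ge0$ are the multiples of
\[
H_l=z^l\,|x|^{m-l}L_m^{(l)}(x_3/|x|),
\]
where $L_m^{(l)}$ is the $l$-th derivative. Since $h$ is real, $h^+$ is a multiple of some $H_l$ with $0\le l\le m$, and it suffices to show that $l=0$.

Suppose $l\ge1$. The operators
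\[
R_0=z\partial_z-\bar z\partial_{\bar z},\qquad R_+=z\partial_3-2x_3\partial_{\bar z}
\]
are complex linear combinations of the components of $x\times\nabla$, so $p$ divides $R_0h$ and $R_+h$. They raise the weight by $0$ and $1$, respectively, and $R_0H_l=lH_l$, $R_+H_l=H_{l+1}$. Hence $p^+$ divides both $H_l$ and $H_{l+1}$.

Up to a constant, $H_l/z^l$ is the product of the irreducible polynomials $x_3^2-t^2|x|^2$ over the positive zeros $t$ of $L_m^{(l)}$, times $x_3$ if $0$ is a zero. All zeros of $L_m^{(l)}$ are simple and lie in $(-1,1)$, so none of these factors divides $H_{l+1}$. (For $l=m$ there are no such factors.) Therefore $p^+$ is a nonzero multiple of $z^{\deg p}$, a contradiction.
\end{proof}

We call a field \emph{torsional} if it has the form $\phi(x_1^2+x_2^2,x_3)\,e_3\times x$. Equivalently, it is invariant under the rotations about the $x_3$ axis and changes sign under the reflections in planes containing this axis. These properties are preserved by the Fourier transform and by convolution with radial functions.

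\begin{lemma}\label{lem_tors}
If $d\ge2$, then $\bff$ is torsional in suitable Cartesian coordinates.
\end{lemma}

\begin{proof}
Write $N=\nabla P_d$, and let $H$ be the Hessian matrix of $P_d$.

\emph{Step 1: equations for $\hat\bff$.} For $t>0$ the field $e^{t\Delta}\bff$ is a multiple of $\int_0^\infty e^{-tk^2}k^2\bw(\cdot,k)\,dk$. So Lemma \ref{lem_tang} gives $\nabla P\cdot e^{t\Delta}\bff=0$. After the Fourier transform this reads
\[
e^{t|\xi|^2}\,(\nabla P)(i\partial_\xi)\cdot\big(e^{-t|\xi|^2}\hat\bff\big)=0 .
\]
If $p$ is a homogeneous polynomial of degree $j$, then
\[
e^{t|\xi|^2}p(\partial_\xi)\big(e^{-t|\xi|^2}g\big)=(-2t)^j\,p\,g+(-2t)^{j-1}\big(\nabla p\cdot\nabla g+\tfrac12(\Delta p)g\big)+\text{lower powers of }t .
\]
Equating to zero the coefficients of $t^{d-1}$ and $t^{d-2}$, and recalling that $\dv\bff=0$, we obtain
\begin{equation}\label{alg}
\xi\cdot\hat\bff=0,\qquad N\cdot\hat\bff=0,
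\end{equation}
\begin{equation}\label{transp}
\sum_{a,b}H_{ab}\,\partial_b\hat f_a+\big(\tfrac12\Delta N-i\nabla P_{d-1}\big)\cdot\hat\bff=0 .
\end{equation}

\emph{Step 2: the cone at infinity.} Let $\theta$ be a real unit vector with $P_d(\theta)=0$. Then $P(r\theta)=O(r^{d-1})$, and \eqref{decay} gives $\bw(r\theta,k)=O(r^{-2})$ as $r\to\infty$. On the other hand, by \eqref{w},
\[
\bw(r\theta,k)=\frac{2\pi}{ikr}\Big(e^{ikr}\hat\bff(k\theta)-e^{-ikr}\hat\bff(-k\theta)\Big)+O(r^{-2}).
\]
Hence $\hat\bff$ vanishes on the real cone $\{P_d=0\}$.

By Lemma \ref{lem_harm} this cone contains a piece of surface $\Sigma$ on which $N\ne0$. After shrinking $\Sigma$ we can write $\hat\bff=P_d^{\,j}\,\mathbf g$ near it, where $j\ge1$ and $\mathbf g$ is analytic and nowhere zero. Substitute this into \eqref{alg} and \eqref{transp}, cancel the powers of $P_d$, and restrict to $\Sigma$. We get
\[
\mathbf g\cdot\xi=\mathbf g\cdot N=\mathbf g\cdot HN=0\ \text{ on }\Sigma,
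\]
so the vectors $\xi$, $N$, $HN$ are linearly dependent there. By Euler's identity, $\xi\cdot N=0$ and $\xi\cdot HN=(d-1)|N|^2\ne0$ on $\Sigma$. Therefore
\begin{equation}\label{span}
\xi\in\operatorname{span}(N,HN)\ \text{ on }\Sigma .
\end{equation}

\emph{Step 3: $P_d$ is rotationally symmetric.} Let $\bY$ be the leading homogeneous part of the first nonzero field $\bQ^j$, and let $m$ be its degree. Then $\Delta\bY=0$, $\dv\bY=0$, and $\bY=P_d\mathbf V$ for a polynomial field $\mathbf V$. Lemma \ref{lem_tang} implies $\nabla P\cdot\bQ^j=0$, hence $N\cdot\bY=0$ and $N\cdot\mathbf V=0$. On $\Sigma$,
\[
0=\Delta(N\cdot\bY)=2\sum_{a,b}H_{ab}\,\partial_bY_a=2\,\mathbf V\cdot HN .
\]
By \eqref{span}, $x\cdot\mathbf V=0$ on $\Sigma$. So $x\cdot\bY=P_d\,(x\cdot\mathbf V)$ has zero Cauchy data on $\Sigma$. It is harmonic, because $\Delta(x\cdot\bY)=2\dv\bY=0$, and therefore $x\cdot\bY\equiv0$.

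It follows that
\[
x\times\curl\bY=\nabla(x\cdot\bY)-(m+1)\bY=-(m+1)\bY .
\]
Since $\curl\curl\bY=0$, the field $\curl\bY$ is the gradient of a homogeneous harmonic polynomial. Thus $\bY=x\times\nabla h$ with $h$ harmonic of degree $m$.

By Lemma \ref{lem_zonal}, after a rotation $\bY$ is a multiple of $\bT_m$. So $P_d$ divides $|x|^{m-1}L_m'(x_3/|x|)$, all of whose irreducible factors are invariant under rotations about the $x_3$ axis. Hence
\[
P_d(\xi)=q(s,\xi_3),\qquad s=\xi_1^2+\xi_2^2,
\]
for some polynomial $q$. Here $\partial_sq\not\equiv0$, since $P_d$ is square-free and $d\ge2$.

\emph{Step 4: the axis.} We have $N=2(\partial_sq)\,\xi+\nu e_3$ with a polynomial $\nu$. It is not identically zero, since $N\ne0$ and $N\perp\xi$ on $\Sigma$. So \eqref{alg} gives $\hat f_3=0$ and $\xi_1\hat f_1+\xi_2\hat f_2=0$, that is,
\[
\hat\bff=\chi\;e_3\times\xi
\]
with an entire function $\chi\not\equiv0$. Let $\partial_\varphi=(e_3\times\xi)\cdot\nabla$. Then $H(e_3\times\xi)=2(\partial_sq)\,e_3\times\xi$ and $\partial_\varphi\Delta P_d=0$, and \eqref{transp} becomes
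\begin{equation}\label{ode}
2(\partial_sq)\,\partial_\varphi\chi=i\,(\partial_\varphi P_{d-1})\,\chi .
\end{equation}

Let $g$ be an irreducible complex factor of $\partial_sq$, regarded as a polynomial in $\xi$. The rotations about the axis form a connected group and permute the finitely many factors up to constants. So each rotation multiplies $g$ by a constant, and $\partial_\varphi g$ is a constant multiple of $g$. Hence $\partial_\varphi\chi$ vanishes along $\{g=0\}$ at least to the same order as $\chi$. Comparing orders of vanishing in \eqref{ode}, we see that $\partial_sq$ divides $\partial_\varphi P_{d-1}$.

By homogeneity, $\partial_\varphi P_{d-1}=2(\partial_sq)\,\ell$ with a real linear form $\ell$. Averaging over rotations shows that $\ell$ does not involve $\xi_3$, so $\ell=\partial_\varphi(a\cdot\xi)$ for some $a\in\R^3$. Now \eqref{ode} says that $\partial_\varphi(e^{-ia\cdot\xi}\chi)=0$. Thus the Fourier transform of $\bff(x-a)$ is torsional, and so is $\bff(x-a)$.
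\end{proof}

We can now prove Theorem \ref{thm2}.

\begin{proof}
By Lemma \ref{lem_div}, either (i) holds or $\dv\bff=0$. In the second case we consider the degree $d$ of $P$. If $d=0$, we again have (i).

Let $d=1$ and choose coordinates with $P=x_3$. Lemma \ref{lem_tang} gives $w_3=0$ for all $k$, so $f_3=0$. The even part of $\bw$ in $x_3$ solves the Helmholtz equation and has zero Cauchy data on $\{x_3=0\}$. Hence $\bw$ is odd for all $k$, and so is $\bff$. This is (ii). Conversely, for such $\bff$ the field $\bu=\mu^{-1}G_{k/c_s}*\bff$ is odd and vanishes on the plane.

Let $d\ge2$. By Lemma \ref{lem_tors} we may assume that $\bff$ is torsional. Then so are all $\bQ^m$, and $\{P=0\}$ is invariant under the rotations about the $x_3$ axis. Apply Theorem \ref{thm1}(d) to a nonzero component of $\bff$. After a translation along the axis, $P$ is homogeneous. Since $P$ changes sign, $\{P=0\}$ is a nonempty finite union $S$ of cones $\mathcal K_t$ with $|t|<1$, possibly together with the axis, which we include in $E$.

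It remains to decide which cones lie in $Z(\bff)$ for a torsional $\bff$. Such a field is divergence free. The polynomials $L_l'$, $l\ge1$, form an orthogonal basis of $L^2((-1,1),(1-t^2)dt)$, so $\bff=\sum_la_l(|x|)\bT_l(x)$. The components of $\bT_l$ are homogeneous harmonic polynomials of degree $l$. By the Funk--Hecke formula, for $|\theta|=1$,
\[
\hat\bff(k\theta)=\sum_lA_l(k)\bT_l(\theta),\qquad
\bw(r\theta,k)=4\pi\sum_li^lA_l(k)\,j_l(kr)\,\bT_l(\theta).
\]
Here $A_l\equiv0$ if and only if $a_l=0$, and $j_l$ is the spherical Bessel function, which vanishes at $0$ exactly to order $l$. The second series converges locally uniformly in $r\in\C$. So it vanishes for all $r$ if and only if each term does. Thus, for $|t|<1$, we have $\mathcal K_t\subset Z(\bff)$ if and only if $L_l'(t)=0$ whenever $a_l\ne0$. This gives (iii) and its converse.

Finally, let $\Gamma$ be a connected $C^1$ surface. If two different sources have the same data on $\Gamma\times I$, then $\Gamma\subset Z(\bff)$ for their difference $\bff$. Since $E$ has zero area and $S$ is closed, $\Gamma\subset S$. In case (ii), $\Gamma$ lies in a plane. In case (iii), the function $x_3/|x|$ takes finitely many values on the connected set $\Gamma\setminus\{0\}$, so $\Gamma$ lies in one Legendre cone. Conversely, if $L_l'(t)=0$, then every source $a(|x|)\bT_l(x)$ with $a\in C_0^\infty(0,\infty)$ is invisible on $\mathcal K_t$.
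\end{proof}

The same sources give Theorem \ref{thm3}.

\begin{proof}
Fix a nonzero $a\in C_0^\infty(0,1)$, and let $\bff^l$ be the multiple of $a(|x|)\bT_l(x)$ with $H^s$ norm one. Its field $\bu=\mu^{-1}G_{k/c_s}*\bff^l$ has the form $R_l(|x|,k)\bT_l(x)$. Outside the unit ball we have $G_\kappa*\bff^l=-\kappa^{-2}G_\kappa*\Delta\bff^l$, so $|R_l(r,k)|\le C_l\langle k\rangle^{-2}$ for $2\le r\le3$. Hence
\[
\varepsilon_t(\bff^l)\le C_l'\,|L_l'(t)| .
\]
Let $U_l$ be the interior of the set of $t\in(-1,1)$ for which $l\,\omega(\varepsilon_t(\bff^l))<\|\bff^l\|_{L^2}$. It contains all zeros of $L_l'$. For every $m$, the zeros of the $L_l'$ with $l\ge m$ are dense in $(-1,1)$, so $\bigcup_{l\ge m}U_l$ is open and dense. By Baire's theorem, a dense set of $t$ belongs to infinitely many $U_l$ and avoids the countable set of zeros of all $L_l'$. For such $t$ the estimate fails for every $C$. The surface $\Gamma_t$ lies in no Legendre cone, so uniqueness holds by Theorem \ref{thm2}.
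\end{proof}

\section{Conclusion}

Uniqueness from partial displacement data in a homogeneous elastic medium is now completely described. After Lemma \ref{lem_div} the proof uses only the vector Helmholtz equation and the vanishing of the divergence. So the same list of exceptional surfaces applies when one measures the magnetic field of a compactly supported current $\mathbf j\in H^1$ in vacuum, with $\curl\mathbf j$ in the role of $\bff$.

For acoustic waves in dimension $n\ge3$ one step remains. By Theorem \ref{thm1}, the Agranovsky--Quinto conjecture is equivalent to the statement that $P_{d-1}$ is a linear combination of $\partial_1P_d,\dots,\partial_nP_d$, where $P=P_f$ and $d=\deg P$. The orthogonality in Lemma \ref{lem_rigid} misses this term by exactly one power of $|x|$.

We have treated a source with a known dependence on the wave number. For the pair of sources $\bff_1+ik\bff_0$ considered in \cite{EI}, our theorems apply when one of the two is known. When both are unknown, the silent set is not known to be algebraic, and we do not have a classification. Finally, Theorem \ref{thm3} shows that any stability estimate for partial data must involve a quantitative distance from the Legendre cones, or a restriction on the position of the source. It would be interesting to find such an estimate.

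\end{document}
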